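# Kesten's tail theorem for general matrices: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the laws of random matrices $A$ for which, under Kesten's moment conditions, the stationary solutions of $x_{n+1}=A_{n+1}x_n+B_{n+1}$ have multivariate Pareto asymptotics. No invertibility, irreducibility, proximality, positivity or density is assumed. In particular, proximality can be removed from the theorem of Guivarc'h and Le Page, the only exception being semigroups of similarities.

## 1. Introduction

### Setting

Let $V=\mathbb R^d$, $d\ge1$, with unit sphere $\mathbb S$. Let $(A,B),(A_1,B_1),\dots$ be i.i.d. in $\operatorname{End}(V)\times V$, where $A$ and $B$ may be dependent. Let $\mu$ be the law of $A$, and put
$$\Pi_n=A_1\cdots A_n,\qquad S_n=A_n\cdots A_1,\qquad k(s)=\lim_n(\mathbb E\|\Pi_n\|^s)^{1/n},$$
with $\Pi_0=S_0=I$. Throughout we assume Kesten's conditions for some $\chi>0$:
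$$\lim_n \tfrac1n\mathbb E\log\|\Pi_n\|\in[-\infty,0),\qquad k(\chi)=1,\qquad \mathbb E\|A\|^\chi\log^+\|A\|<\infty. \tag{K}$$

Let $\Gamma$ be the semigroup generated by $I$ and the support of $\mu$. If $A$ is a.s. invertible, the support is taken in $GL(V)$. We call $\mu$ *irreducible* if $\Gamma$ preserves no nonzero proper subspace, and *strongly irreducible* if it preserves no finite union of such subspaces.

If $\mathbb E|B|^\chi<\infty$, the unique stationary law $\nu$ is the law of $X=\sum_{n\ge1}\Pi_{n-1}B_n$. We call $B$ *admissible* if $\mathbb E|B|^\chi<\infty$ and $\nu$ is not carried by a proper affine subspace. The affine hull of $\operatorname{supp}\nu$ is invariant under the recursion. So for irreducible $\mu$, the second condition just says that the maps $x\mapsto Ax+B$ have no common fixed point.

For a measure $\rho$, write $\rho_t(\varphi)=t^\chi\int\varphi(x/t)\,d\rho(x)$. Test functions vanish at $0$, and we set
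$$N(\varphi)=\sum_{j\in\mathbb Z}2^{-j\chi}\sup_{2^j\le|x|\le2^{j+1}}|\varphi(x)|,\qquad \ell^\chi(dt)=t^{-\chi-1}dt .$$

### Previous results

Kesten [K] proved Pareto asymptotics for nonnegative matrices. For $d=1$, including the arithmetic case, see Grincevičius [Gr] and Goldie [Go].

Guivarc'h [Gu, Theorem 6.2] stated, with an outline of proof, that $\nu_t\to\sigma\otimes\ell^\chi\ne0$ for $d>1$ under *condition i-p*: $A$ is invertible, $\mu$ is strongly irreducible, and $\Gamma$ contains a proximal matrix. The best general theorem I know is that of Guivarc'h and Le Page [GL, Theorem C]. They prove this convergence under i-p and the additional assumption
$$\mathbb E\|A\|^\chi\max(\|A\|,\|A^{-1}\|)^\delta+\mathbb E|B|^{\chi+\delta}<\infty\quad\text{for some }\delta>0.$$

Other sharp results concern special classes: similarities [BDGHU], laws with an absolutely continuous component [AM], diagonal matrices [D], and triangular matrices [DZ, DMa, MS]. In the triangular case logarithmic corrections can occur, so (K) alone is not sufficient. Coarse polynomial bounds under weak hypotheses are given in [KK].

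### New results

Put $u_n=\mathbb E\|\Pi_n\|^\chi$ and $Pf(x)=\mathbb Ef(Ax)$, and fix $\varepsilon=\frac12\min(1,\chi)$. Consider the power boundedness condition
$$\sup_n u_n<\infty. \tag{PB}$$
Call $\mu$ *aperiodic* if for no real $\theta\neq0$ is there a nonzero function $h:V\to\mathbb C$, $\varepsilon$-Hölder on $\mathbb S$, with
$$Ph=h,\qquad h(tx)=t^{\chi+i\theta}h(x)\quad(t>0). \tag{1}$$

**Theorem A.** *The following are equivalent.*

1. *For every admissible $B$, $\nu_t$ converges vaguely on $V\setminus\{0\}$ as $t\to\infty$.*
2. *$\mu$ satisfies (PB) and is aperiodic.*

*In that case the limit is a nonzero measure $\lambda=\sigma\otimes\ell^\chi$ with $\lambda P=\lambda$. Moreover $\nu_t(\varphi)\to\lambda(\varphi)$ for every Borel, $\lambda$-a.e. continuous $\varphi$ with $N(\varphi)<\infty$.*

The next two theorems describe what happens when one of the two conditions is dropped.

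**Theorem B.** *Let $B$ be admissible.*

*(a) $\liminf_{t\to\infty}t^\chi\,\mathbb P(|X|>t)>0$.*

*(b) There are $c,C>0$ such that, for $t\ge1$,*
$$c\sum_{0\le n\le c\log t}u_n\ \le\ \mathbb E(|X|\wedge t)^\chi\ \le\ C\sum_{0\le n\le C\log t}u_n .$$

*(c) $t^\chi\,\mathbb P(|X|>t)$ is bounded if and only if (PB) holds.*

**Theorem C.** *Assume (PB) and let $B$ be admissible. There is a Radon measure $\lambda$ on $V\setminus\{0\}$, with $\lambda P=\lambda$ and $\lambda(|x|>t)\asymp t^{-\chi}$, that has the following property. For every continuous $\varphi$ with $N(\varphi)<\infty$, the quantity $\lambda_t(\varphi)$ is a Bohr almost periodic function of $\log t$, and $\nu_t(\varphi)-\lambda_t(\varphi)\to0$ as $t\to\infty$.*

There are algebraic criteria for both conditions. Put $\Gamma$ in block triangular form with irreducible diagonal blocks. Call a block *critical* if its own function $k$ equals $1$ at $\chi$, and let $r$ be the number of critical blocks.

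**Theorem D.** *(a) We have $r\ge1$ and $u_n=O(n^{(r-1)\max(1,\chi)})$. Condition (PB) holds if $r=1$, and also if $V$ is a direct sum of irreducible subspaces.*

*(b) An irreducible $\mu$ is aperiodic in each of the following cases.*

1. *$A$ is a.s. invertible, and there is no subspace $W\neq0$ with finite $\Gamma$-orbit whose stabiliser in $\Gamma$ acts on $W$ by similarities of some inner product.*
2. *The numbers $\rho>0$ that occur as the only eigenvalue of maximal modulus (of any multiplicity) of an element of $\overline\Gamma$ generate a dense subgroup of $\mathbb R_{>0}$.*
3. *$\overline\Gamma$ has nonempty interior in $\operatorname{End}(V)$.*

*(c) If $r=1$ and the critical block is aperiodic, then $\mu$ is aperiodic.*

Thus irreducibility alone gives $\mathbb P(|X|>t)\asymp t^{-\chi}$, even for singular matrices. Theorems A and D give the following direct improvement of [Gu] and [GL].

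**Corollary.** *Let $A$ be a.s. invertible and $\mu$ strongly irreducible. Suppose there is no inner product for which $\Gamma$ consists of similarities. If $\mathbb E|B|^\chi<\infty$ and there is no common fixed point, then $\nu_t\to\sigma\otimes\ell^\chi\neq0$ in the sense of Theorem A.*

This contains the i-p case with $d>1$. It needs no moment of $A^{-1}$ and no moment of order $\chi+\delta$. It applies, for example, to any $\mu$ on $GL_m(\mathbb C)$, $m\ge2$, satisfying (K), for which the real Zariski closure of $\Gamma$ contains $SL_m(\mathbb C)$. No such matrix is proximal on $\mathbb R^{2m}$.

Similarities are a real exception. If $A=\xi^{1+i}$ acts on $\mathbb C$, with $\xi>0$ and $\mathbb E\xi^\chi=1$, then $h(z)=z|z|^{\chi-1-i}$ satisfies (1) with $\theta=-1$.

Finally we locate the tail. Let $\Omega\subset\mathbb S$ be the set of limits of $x/|x|$ as $|x|\to\infty$ in $\operatorname{supp}\nu$. Call a nonempty closed set $\Lambda\subset\mathbb S$ *invariant* if the cone $\mathbb R_{\ge0}\Lambda$ is $\Gamma$-invariant.

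**Theorem E.** *Let $\mu$ be irreducible and aperiodic, and let $B$ be admissible. A minimal invariant set lies in $\operatorname{supp}\sigma$ if and only if it lies in $\Omega$. If $\Gamma$ preserves no closed convex cone other than $\{0\}$ and $V$, then $\lim_t t^\chi\mathbb P(\langle v,X\rangle>t)$ exists and is positive for every $v\ne0$.*

Under i-p there are one or two minimal sets, and Theorem E gives the case distinction for the tail measure in [Gu, Theorem 6.2]. When (PB) fails, we prove the estimates of Theorem B but do not obtain an asymptotic equivalent of the tail.

**Method and credit.** We use neither a spectral gap nor a Markov renewal theorem. We show that harmonic functions of critical growth are almost periodic under dilations, and derive a renewal theorem from this by a maximum principle.

Several ingredients are classical. Identity (7) is Goldie's implicit renewal device [Go], and the lower bound uses symmetrisation as in [Go]. The supermultiplicativity argument in §2 is Feng's [F]. Proposition 5 adapts the maximum argument for the Choquet–Deny theorem. Theorem D(b)1 is related to density theorems of Benoist [Be] and Guivarc'h–Raugi [GR], but is proved directly. Under i-p and without invariant cones, a moment estimate related to Theorem B(b) appears in [DMe].

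Below, $c$ and $C$ are positive constants that may change from line to line.

## 2. Preliminaries

By (K), $\mathbb E\log\|\Pi_m\|<0$ for some $m$. Hence $\mathbb E\|\Pi_m\|^s<1$ for small $s>0$. Hölder interpolation with $k(\chi)=1$ gives
$$\mathbb E\|\Pi_n\|^s\ \text{ decays exponentially for every }0<s<\chi. \tag{2}$$
So $S_n\to0$ a.s., and $\bar X=\sum_n\|\Pi_{n-1}\||B_n|$ has all moments of order less than $\chi$. Submultiplicativity and $k(\chi)=1$ give $u_n\geq1$.

### Proof of Theorem D(a)

Suppose first that $\mu$ is irreducible. The images of a nonzero vector under words of length less than $d$ in $\operatorname{supp}\mu$ span $V$. Hence the continuous function $\sum_{j<d}\mathbb E\|g\Pi_jg'\|^\chi$ is positive for nonzero matrices $g,g'$. By homogeneity it is at least $c\|g\|^\chi\|g'\|^\chi$. Therefore
$$c\,u_nu_m\le\sum_{j<d}u_{n+m+j}\le Cu_{n+m}.$$
So $(c/C)u_n$ is supermultiplicative, and $(c/C)u_n\le k(\chi)^n=1$.

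In general, it follows that the sequence $u_n$ of a critical block is bounded. That of any other block decays exponentially. This settles the case of direct sums.

Put $a_n=u_n^{1/\max(1,\chi)}$. If $A=\begin{pmatrix}A'&A^\circ\\0&A''\end{pmatrix}$, the upper right corner of $\Pi_n$ is
$$\sum_{j=1}^n\Pi'_{j-1}A_j^\circ A''_{j+1}\cdots A''_n. \tag{3}$$
Hence $a_n\le a_n'+a_n''+C\sum_{j=1}^n a'_{j-1}a''_{n-j}$. By induction on the number of blocks, $a_n$ decays exponentially if $r=0$ and is $O(n^{r-1})$ otherwise. Since $u_n\ge1$, we have $r\ge1$. ∎

### Harmonic functions

Let $\mathcal E$ be the space of functions $f:V\to\mathbb C$ with $f(0)=0$ and
$$[f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\varepsilon(|x|+|y|)^{\chi-\varepsilon}}<\infty .$$
It contains $|\cdot|^\chi$ and the functions in (1). Put
$$T_tf(x)=t^\chi f(x/t),\qquad \|f\|_*=\sup_{x\neq0}|f(x)|/|x|^\chi\le[f].$$
The operators $T_t$ commute with $P$ and preserve both norms. Also $[P^nf]\le u_n[f]$. A bounded sequence in $\mathcal E$ has a locally uniformly convergent subsequence, and $P$ passes to the limit by dominated convergence.

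Let $\mathcal H=\{h\in\mathcal E:Ph=h\}$. By continuity, *a nonnegative $h\in\mathcal H$ that vanishes at $x$ vanishes on $\Gamma x$.*

**Lemma 1.** *Assume (PB). Then $V_0=\{x:\mathbb E|S_nx|^\chi\to0\}$ is a proper invariant subspace. Every $h\in\mathcal H$ is constant on cosets of $V_0$. There is a $\chi$-homogeneous $H\in\mathcal H$ with $H(x)\asymp\operatorname{dist}(x,V_0)^\chi$.*

*Proof.* Clearly $V_0$ is a subspace, and it is proper because $u_n\ge1$. If $x-y\in V_0$, then $h=P^nh$ and Hölder's inequality give
$$|h(x)-h(y)|\le C_{x,y}\,(\mathbb E|S_n(x-y)|^\chi)^{\varepsilon/\chi}\to0.$$

Let $H$ be a limit point of $m^{-1}\sum_{n<m}P^n|\cdot|^\chi$. It is $\chi$-homogeneous and belongs to $\mathcal H$. With $K=\sup u_n$,
$$\inf_n\mathbb E|S_nx|^\chi\le H(x)\le\limsup_n\mathbb E|S_nx|^\chi\le K\inf_n\mathbb E|S_nx|^\chi .$$
So $V_0$ is the zero set of $H$, and is therefore invariant. Compactness of the unit sphere of $V/V_0$ finishes the proof. ∎

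The law induced on $V/V_0$ satisfies (K) and (PB), and on that space $\mathbb E|S_nx|^\chi\asymp|x|^\chi$. If $\mu$ is irreducible, then $V_0=0$.

## 3. Green function estimates

Put $U(v)=\sum_{n\ge0}\mathbb P(\|\Pi_n\|>v)$, $M_n=\max_{j\le n}\|\Pi_j\|$ and $M=\sup_n M_n$. By (2), $U(v)\le Cv^{-\chi/2}$ for all $v>0$.

Let $\tau$ be the first $n$ with $\|\Pi_n\|>v$. Given the past at time $\tau$, the expected number of $n\ge\tau$ with $\|\Pi_n\|>v$ is at most $U(v/\|\Pi_\tau\|)$. Hence, for $v>0$ and $1\le t\le\infty$,
$$\sum_n\mathbb P(\|\Pi_n\|>v,\ M_n\le t)\le Cv^{-\chi/2}\,\mathbb E[(M\wedge t)^{\chi/2};M>v]. \tag{4}$$
The same holds for the products $S_n$ and their maxima.

**Lemma 2.** *Under (PB), $U(v)\le Cv^{-\chi}$ for all $v>0$.*

*Proof.* Suppose $V_0=0$. Apply the maximal inequality to the nonnegative martingales $H(S_nx)$, with $x$ in a basis. This gives $\mathbb P(\sup_n\|S_n\|>v)\le Cv^{-\chi}$. Now use (4) for $S_n$, with $t=\infty$.

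In general, use the block form (3) relative to $V_0$. The block $A'$ on $V_0$ has $u'_n\to0$, and the decay is exponential by submultiplicativity. So $U'(v)\le Cv^{-\chi}$. The quotient block satisfies $U''(v)\le Cv^{-\chi}$ by the first case.

Put $w_j=1/(j(j+1))$. If the corner (3) has norm greater than $v$, then for some $j$ its $j$-th term has norm greater than $w_jv$. By independence, the sum over $n$ of the probabilities of this event is at most
$$\sum_{j\ge1}\mathbb E\,U''\!\left(\frac{w_jv}{\|\Pi'_{j-1}A_j^\circ\|}\right)\le Cv^{-\chi}\sum_{j\ge1}w_j^{-\chi}u'_{j-1}\le Cv^{-\chi}.\qquad∎$$

**Lemma 3.** *Assume (PB). There is a function $\delta(R)$, tending to $0$ as $R\to\infty$, with the following property. If $f\in\mathcal E$ and $Pf=f$ on the closed unit ball, then for $0<|x|\le1\le R$,*
$$|f(x)|\le p(x)\sup_{|z|\le R}|f(z)|+\delta(R)[f]\,|x|^\chi,$$
*where $p(x)=\mathbb P(\sup_n|S_nx|>1)\le C|x|^\chi$.*

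*Proof.* The bound on $p$ follows from Lemma 2. Let $x_n=S_nx$ and $\tau=\inf\{n:|x_n|>1\}$. Then $f(x_{n\wedge\tau})$ is a martingale. Also $\mathbb E[f(x_n);\tau>n]\to0$ by bounded convergence. So $|f(x)|\le\mathbb E[|f(x_\tau)|;\tau<\infty]$, and it remains to bound the contribution of $|x_\tau|>R$.

By Lemma 2, for every $v>0$,
$$\sum_n\mathbb E[|x_n|^\chi;\ v<|x_n|\le2v]\le C|x|^\chi .$$
Condition on $A_{n+1}$ and cover $(R/\|A_{n+1}\|,1]$ by dyadic intervals. We get
$$\begin{aligned}\mathbb E[|x_\tau|^\chi;\tau<\infty,|x_\tau|>R]&\le\sum_n\mathbb E\big[\|A_{n+1}\|^\chi|x_n|^\chi;\ R/\|A_{n+1}\|<|x_n|\le1\big]\\&\le C|x|^\chi\,\mathbb E\big[\|A\|^\chi(1+\log^+\|A\|);\ \|A\|>R\big].\end{aligned}$$
The last expectation tends to $0$ by (K). ∎

For irreducible $\mu$, taking $f=H$ and $R$ large gives
$$\mathbb P\big(\sup_n|S_nx|>t\big)\ge ct^{-\chi}\qquad(x\in\mathbb S,\ t\ge1). \tag{5}$$

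Let $X$ be independent of $(A,B)$, and define
$$J(f)=\mathbb E[f(AX+B)-f(AX)]\qquad(f\in\mathcal E).$$
The integrand is at most $[f]\,|B|^\varepsilon(2\|A\||X|+|B|)^{\chi-\varepsilon}$ in modulus. This is integrable, by Hölder's inequality and $\mathbb E|X|^{\chi-\varepsilon}<\infty$. Consequently
$$|J(f)|\le C[f],\quad\text{and}\quad J(f_n)\to J(f)\ \text{ if } f_n\to f\text{ pointwise and }\sup_n[f_n]<\infty. \tag{6}$$

Let $\mathcal T$ be the space of bounded real Lipschitz functions vanishing near $0$, and put $G\varphi=\sum_{n\geq 0}P^n\varphi$.

**Lemma 4.** *Assume (PB). For $\varphi\in\mathcal T$ we have $\varphi,G\varphi\in\mathcal E$ and*
$$\nu_t(\varphi)=J(T_tG\varphi). \tag{7}$$

*Proof.* For some $\rho>0$ we have $|\varphi(x)-\varphi(y)|\le C|x-y|^\varepsilon\mathbf 1_{\{|x|+|y|>\rho\}}$. Put $v=\rho/(|x|+|y|)$. Lemma 2 and integration by parts give
$$\sum_n|P^n\varphi(x)-P^n\varphi(y)|\le C|x-y|^\varepsilon\sum_n\mathbb E[\|\Pi_n\|^\varepsilon;\|\Pi_n\|>v]\le C|x-y|^\varepsilon v^{\varepsilon-\chi}.$$
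So the partial sums of $G\varphi$ are bounded in $\mathcal E$ and converge pointwise. By stationarity,
$$\sum_{n<m}J(P^n\varphi)=\nu(\varphi)-\nu(P^m\varphi)\to\nu(\varphi).$$
Thus $\nu(\varphi)=J(G\varphi)$ by (6). Apply this to $T_t\varphi$. ∎

## 4. Proof of Theorem B

**(a)** Let $X'$ be an independent copy of $X$. By admissibility and compactness, $\mathbb E(1\wedge|g(X-X')|)\ge c$ for all matrices $g$ of norm $1$. Hence $\mathbb E(1\wedge|y+gX|)\ge c/2$ for all $y\in V$. With $\eta=c/4$ we get $\mathbb P(|y+gX|>\eta)\ge\eta$.

At the first time $\tau$ with $\|\Pi_\tau\|>v$, write $X=\sum_{n\le\tau}\Pi_{n-1}B_n+\Pi_\tau X''$. Here $X''$ has law $\nu$ and is independent of the past. Therefore
$$\mathbb P(|X|>\eta v)\ge\eta\,\mathbb P(M>v)\qquad(v>0). \tag{8}$$
A critical block exists by Theorem D(a). Its transpose is irreducible and satisfies (K). Transposition reverses the order of products, so (5) for this law gives $\mathbb P(M>t)\ge ct^{-\chi}$ for large $t$. This proves (a).

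**(b), lower bound.** For linear forms $l$ on the span of $\operatorname{supp}\mu$,
$$\mathbb E[|l(A)|^\chi\log^+\|A\|]\le C\,\mathbb E|l(A)|^\chi .$$
Indeed, both sides are continuous and $\chi$-homogeneous in $l$, and the right side is positive for $l\neq0$. Apply this to the entries of $\Pi_n$ as functions of $A_j$, with the other factors fixed. We obtain $\mathbb E[\|\Pi_n\|^\chi\log^+\|A_j\|]\le C_1u_n$, with $C_1$ independent of $j$ and $n$.

Since $\log M_n\le\sum_{j\le n}\log^+\|A_j\|$, Markov's inequality gives
$$\mathbb E[\|\Pi_n\|^\chi;M_n\le t]\ge u_n/2\qquad\text{for } n\le(\log t)/(2C_1).$$
On the other hand, integrating (4) against $\chi v^{\chi-1}dv$ on $(0,t)$ and then using (8) gives
$$\sum_n\mathbb E[\|\Pi_n\|^\chi;M_n\le t]\le C\,\mathbb E(M\wedge t)^\chi\le C\,\mathbb E(|X|\wedge t)^\chi .$$

**(b), upper bound.** Put $\xi_n=\|\Pi_{n-1}\||B_n|$. We claim that $\mathbb E(\sum_{n\le m}\xi_n)^\chi\le C\sum_{n<m}u_n$. For $\chi\le1$ this is subadditivity. For $\chi>1$,
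$$\Big(\sum_{n\le m}\xi_n\Big)^\chi\le\chi\sum_{n\le m}\xi_n\Big(\sum_{j\ge n}\xi_j\Big)^{\chi-1}\le\chi\sum_{n\le m}\|\Pi_{n-1}\|^\chi|B_n|\big(|B_n|+\|A_n\|\bar X^{(n)}\big)^{\chi-1}.$$
Here $\bar X^{(n)}$ is a copy of $\bar X$ independent of the first $n$ steps. Taking expectations proves the claim.

The remainder $\sum_{n>m}\Pi_{n-1}B_n$ contributes at most $Ct^{\chi/2}\,\mathbb E\|\Pi_m\|^{\chi/2}\,\mathbb E|X|^{\chi/2}$ to the truncated moment. By (2), this is bounded when $m=\lceil C\log t\rceil$ with $C$ large.

**(c)** Assume (PB), and let $\varphi_0(x)=1\wedge(|x|-1)^+$. By (6) and (7),
$$t^\chi\,\mathbb P(|X|>2t)\le\nu_t(\varphi_0)\le C\qquad(t>0).$$
Conversely, suppose $t^\chi\mathbb P(|X|>t)$ is bounded. Then $\mathbb E(|X|\wedge t)^\chi=O(\log t)$, so $\sum_{n\le m}u_n=O(m)$ by (b). Since $u_m\le u_nu_{m-n}$,
$$\sqrt{u_m}\le\frac1{m+1}\sum_{n=0}^m\sqrt{u_nu_{m-n}}\le\frac1{m+1}\sum_{n=0}^mu_n=O(1).\qquad∎$$

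## 5. Almost periodicity of harmonic functions

**Proposition 5.** *Assume (PB) and let $h\in\mathcal H$. Then $y\mapsto T_{e^y}h$ is almost periodic for $\|\cdot\|_*$. That is, it is continuous, and for each $\eta>0$ the set $\{y:\|T_{e^y}h-h\|_*\le\eta\}$ is relatively dense in $\mathbb R$. In particular,*
$$\|h\|_*=\limsup_{x\to0}|h(x)|/|x|^\chi. \tag{9}$$
*If $\mu$ is aperiodic, then $h$ is $\chi$-homogeneous.*

*Proof.* Continuity follows from $[h]<\infty$. To find almost periods we may, by Lemma 1, pass to $V/V_0$ and assume $H\asymp|\cdot|^\chi$.

*Step 1: expanding elements.* For $\gamma\in\Gamma$, let $E(\gamma)\subset V$ be the real spectral subspace for the eigenvalues of modulus at most $1$. We show that the invariant subspace $\bigcap_{g,\gamma\in\Gamma}g^{-1}E(\gamma)$ is zero.

Otherwise it contains an irreducible subspace $W\ne0$, on which every element of $\Gamma$ has spectral radius at most $1$. Then $|\operatorname{tr}(gg'|_W)|\le d$ for $g,g'\in\Gamma$. The algebra spanned by $\Gamma|_W$ acts irreducibly, so it is semisimple and its trace form is nondegenerate. Hence $\Gamma|_W$ is bounded. For $0\ne x\in W$, $H(S_nx)$ is then a bounded martingale tending to $0$. This contradicts $H(x)>0$.

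By finite dimensionality, there are therefore finitely many pairs $(g_j,\gamma_j)\in\Gamma^2$ such that each $x\neq0$ satisfies $g_jx\notin E(\gamma_j)$ for some $j$.

*Step 2: approximate dilations.* Fix $\delta\in(0,\frac12)$ and an integer $q\geq 1$. We claim that a relatively dense set of $y>0$ has the following property: for each $x\ne0$ there are $z\in\Gamma x\setminus\{0\}$ and $\gamma\in\Gamma$ with
$$|\gamma^lz-e^{ly}z|\le\delta e^{ly}|z|\qquad(0\le l<q). \tag{10}$$

Let $\zeta$ range over the finitely many eigenvalues of the $\gamma_j$ with $|\zeta|>1$. Consider those $y>0$ for which all the numbers
$$\frac{y}{\log|\zeta|},\qquad\frac{y\arg\zeta}{2\pi\log|\zeta|}$$
are within $\delta'$ of integers. These are return times of a linear flow on a torus, so they are relatively dense in $(0,\infty)$. If $m\geq0$ is the integer nearest to $y/\log|\zeta|$, then $\zeta^me^{-y}=1+O(\delta')$. Note that $m$ depends on $\zeta$ only through $|\zeta|$.

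Given $x$, choose $j$ with $g_jx\notin E(\gamma_j)$. Let $w$ be a limit point of $\gamma_j^ng_jx/|\gamma_j^ng_jx|$. By the Jordan form, $w$ is a sum of complex eigenvectors of $\gamma_j$ whose eigenvalues have a common modulus greater than $1$. Put $\gamma=\gamma_j^m$ for the corresponding $m$. Then
$$|\gamma^lw-e^{ly}w|\le C\delta'e^{ly}\qquad(0\le l<q),$$
where $C$ depends only on $q$ and the matrices $\gamma_j$. Choose $\delta'$ with $C\delta'<\delta$. By continuity, $z=\gamma_j^ng_jx$ satisfies (10) for a suitable $n$.

*Step 3: maximum principle.* The set found in Step 2 does not depend on $h$, so we may take $h$ real. The function $f=h/H$ on $V\setminus\{0\}$ satisfies
$$|f|\le C[h],\qquad |f(x')-f(x)|\le C[h]\delta^\varepsilon\ \text{ if }|x'-x|\le\delta|x|.$$
Let $y$ be as in Step 2. Put $\Delta(x)=f(e^yx)-f(x)$ and $b=\sup\Delta$. Choose $x_n$ with $\Delta(x_n)\to b$. Along a subsequence, $x_n/|x_n|\to x$ and $T_{1/|x_n|}h\to\tilde h\in\mathcal H$, with $[\tilde h]\le[h]$.

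The functions $\tilde f,\tilde\Delta$ associated with $\tilde h$ satisfy $\tilde\Delta\le b=\tilde\Delta(x)$. Thus
$$(b-\tilde\Delta)H=bH-T_{e^{-y}}\tilde h+\tilde h$$
is a nonnegative element of $\mathcal H$ vanishing at $x$. Hence $\tilde\Delta=b$ on $\Gamma x\setminus\{0\}$. By (10),
$$qb=\sum_{l<q}\tilde\Delta(\gamma^lz)\le\sum_{l<q}\tilde\Delta(e^{ly}z)+Cq[h]\delta^\varepsilon\le C[h](1+q\delta^\varepsilon),$$
because the last sum telescopes. The same argument applies to $-h$. So
$$\|T_{e^{\pm y}}h-h\|_*\le C[h](q^{-1}+\delta^\varepsilon),$$
which proves almost periodicity.

*Step 4: consequences.* Return to the original space $V$. For each $x$, the function $y\mapsto e^{-\chi y}h(e^yx)$ is almost periodic. The supremum of its modulus therefore equals the upper limit at $-\infty$, which gives (9). Its Bohr coefficients
$$h_\theta(x)=\lim_{R\to\infty}\frac1R\int_0^Re^{-(\chi+i\theta)y}h(e^yx)\,dy$$
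define functions $h_\theta\in\mathcal H$ satisfying (1). If $\mu$ is aperiodic, then $h_\theta=0$ for $\theta\ne0$. By the uniqueness theorem for almost periodic functions, $e^{-\chi y}h(e^yx)$ is constant in $y$. ∎

## 6. Renewal, and proofs of Theorems C and A

**Proposition 6.** *Assume (PB). For each $\varphi\in\mathcal T$ there is a unique $h_\varphi\in\mathcal H$ with*
$$G\varphi(x)=h_\varphi(x)+o(|x|^\chi)\qquad(x\to0).$$

*Proof.* Uniqueness follows from (9).

The functions $F_t=T_tG\varphi$ are bounded in $\mathcal E$. Also $F_t-PF_t=T_t\varphi$ vanishes on any given ball for large $t$. Choose $t_n\to\infty$ such that $F_{t_n}\to h$ locally uniformly. Then $h\in\mathcal H$. Apply Lemma 3 to $F_{t_n}-h$, letting $n\to\infty$ and then $R\to\infty$. This gives
$$\eta_n:=\sup_{0<|x|\le1}|F_{t_n}(x)-h(x)|/|x|^\chi\to0 .$$
With $h_n=T_{1/t_n}h$, this says
$$|G\varphi(x)-h_n(x)|\le\eta_n|x|^\chi\qquad\text{for }|x|\le1/t_n.$$
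By (9), $\|h_n-h_m\|_*\le\eta_n+\eta_m$. Since $[h_n]=[h]$, the sequence $h_n$ converges in $\|\cdot\|_*$ to an element $h_\varphi\in\mathcal H$. Finally, $\limsup_{x\to0}|G\varphi(x)-h_\varphi(x)|/|x|^\chi\le2\eta_n$ for every $n$. ∎

### Proof of Theorem C

Define $\lambda(\varphi)=J(h_\varphi)$ for $\varphi\in\mathcal T$. By uniqueness in Proposition 6, $\lambda$ is linear and $\lambda_t(\varphi):=\lambda(T_t\varphi)=J(T_th_\varphi)$. By Proposition 5 and (6), this is almost periodic in $\log t$. By (6), (7) and Proposition 6,
$$\nu_t(\varphi)-\lambda_t(\varphi)=J\big(T_t(G\varphi-h_\varphi)\big)\to0 .$$
Almost periodicity then gives $\inf_t\lambda_t(\varphi)=\liminf_{t\to\infty}\nu_t(\varphi)$. So $\lambda$ is a positive functional. By Theorem B(a), $\lambda(\varphi_0(\cdot/t))\asymp t^{-\chi}$ for $t>0$. In particular $\lambda$ has no mass at infinity. By the Riesz theorem it is a Radon measure on $V\setminus\{0\}$, and $\lambda(|x|>t)\asymp t^{-\chi}$.

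The tail bounds for $\nu$ and $\lambda$ give
$$|\nu_t(\varphi)|+|\lambda_t(\varphi)|\le CN(\varphi)\qquad(t>0). \tag{11}$$
A continuous $\varphi$ with $N(\varphi)<\infty$ is a limit, for the norm $N$, of Lipschitz functions with compact support in $V\setminus\{0\}$. So both assertions about $\lambda_t(\varphi)$ extend to such $\varphi$.

It remains to prove invariance. For $\varphi\in\mathcal T$, the function $P\varphi$ is continuous and $|P\varphi(x)|\le C\,\mathbb P(\|A\|>c/|x|)$. Hence $N(P\varphi)<\infty$. By (6), $\nu_t(\varphi-P\varphi)=J(T_t\varphi)\to0$. So the almost periodic function $\lambda_t(\varphi-P\varphi)$ tends to $0$, and therefore vanishes identically. Thus $\lambda P=\lambda$. ∎

### Proof of Theorem A

*(2 ⇒ 1).* By Proposition 5, each $h_\varphi$ is $\chi$-homogeneous. So $\lambda_t=\lambda$ for all $t$, which means $\lambda=\sigma\otimes\ell^\chi$. Theorem C gives vague convergence. The portmanteau theorem on compact annuli, together with (11), extends it to the stated test functions.

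*(1 ⇒ 2).* Admissible vectors $B$ exist: take a standard Gaussian vector independent of $A$. Vague convergence implies that $t^\chi\mathbb P(t<|X|\le2t)$ is bounded. Summing over dyadic scales and applying Theorem B(c) gives (PB).

Suppose $h\ne0$ satisfies (1) with $\theta\ne0$. Let $\kappa=1-\varphi_0$ and $f=\kappa h$, a bounded element of $\mathcal E$. The function $\psi=f-Pf$ is bounded and continuous. For $|x|\le1$,
$$|\psi(x)|=|P(\varphi_0h)(x)|\le C|x|^\chi\,\mathbb E[\|A\|^\chi;\|A\|>1/|x|].$$
So $N(\psi)<\infty$ by (K). By (11) and assumption 1, $\nu_t(\psi)$ converges for every admissible $B$. But by (6),
$$\nu_t(\psi)=J(T_tf)=t^{-i\theta}J\big(\kappa(\cdot/t)h\big)=t^{-i\theta}\big(J(h)+o(1)\big).$$
Hence $J(h)=0$ for every admissible $B$.

Choose $Y$ uniform on a small ball such that $\mathbb Eh(Y)\ne0$. Let $\xi$ be uniform on $[0,1]$, with $A,Y,\xi$ independent. For $0<p<1$ put $B=\mathbf 1_{\{\xi\le p\}}Y$. The corresponding solution $X_p$ has a nonzero absolutely continuous part, so $B$ is admissible.

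As $p\to0$, we have $X_p\to0$ a.s., and $|X_p|\le\sum_n\|\Pi_{n-1}\||Y_n|$. Dominated convergence, as in (6), gives
$$J(h)/p=\mathbb E[h(AX_p+Y)-h(AX_p)]\to\mathbb Eh(Y)\neq0 .$$
This is a contradiction. ∎

## 7. Aperiodicity: proof of Theorem D(b) and (c)

Let $\mu$ be irreducible, and let $h\ne0$ satisfy (1) for some real $\theta$. We must show that $\theta=0$.

Normalise $f=h/H$ so that $\max|f|=1=f(x_0)$ for some $x_0$. The nonnegative harmonic function $H-\operatorname{Re}h$ vanishes at $x_0$. Hence $f=1$ on $\Gamma x_0\setminus\{0\}$.

Let $D$ be the closure of $\mathbb R_{>0}\Gamma$ in $\operatorname{End}(V)$. For a nonzero $a=\lim t_ng_n\in D$, irreducibility gives $z\in\Gamma x_0$ with $az\ne0$. Set
$$\omega(a)=f(az)=\lim_n t_n^{i\theta}.$$
These two expressions show that $\omega(a)$ depends neither on $z$ nor on the approximating sequence. They also show that $\omega$ is continuous, has modulus $1$, and satisfies
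$$\omega(aa')=\omega(a)\omega(a')\ \text{ if }aa'\ne0,\qquad\omega(tg)=t^{i\theta}\ \text{ for }g\in\overline\Gamma\setminus\{0\}.$$

**Case 3.** There is $g\neq0$ with $tg\in\overline\Gamma$ for all $t$ near $1$. Then $t^{i\theta}=1$ for these $t$, so $\theta=0$.

**Case 2.** Suppose $\rho>0$ is the only eigenvalue of maximal modulus of $\gamma\in\overline\Gamma$. Then $\gamma^n/\|\gamma^n\|$ converges to a nonzero $a\in D$ with $\gamma a=\rho a$. Applying $\omega$ gives $\rho^{i\theta}=1$. By the density assumption, $\theta=0$.

**Case 1.** We use two standard facts. The Zariski closure of a subsemigroup of $GL(V)$ is a group. A Zariski closed subgroup of $GL(V)$ acting completely reducibly is stable under taking adjoints, for a suitable inner product (Mostow [Mo]).

*Step 1: a group of minimal rank.* Let $\pi$ be a nonzero element of $D$ of minimal rank. By irreducibility $\pi g\pi\ne0$ for some $g\in\Gamma$. Replacing $\pi$ by $\pi g$, we may assume $\pi^2\ne0$. By minimality of the rank, $V=W\oplus\ker\pi$, where $W=\operatorname{im}\pi$.

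Let $L$ be the set of nonzero $a\in D$ with $\operatorname{im}a\subset W$ and $\ker a\supset\ker\pi$. By minimality, restriction to $W$ identifies $L$ with a subsemigroup of $GL(W)$. Since $L\cup\{0\}$ is a closed cone, $K=\{a\in L:|\det a|_W|=1\}$ is a compact subsemigroup of $GL(W)$, hence a group. So $L=\mathbb R_{>0}K$ is a Lie group. Its identity $e\in D$ is the projection onto $W$ along $\ker\pi$.

The restriction of $\omega$ to $L$ is a continuous character. Let $\mathfrak h\subset\mathbb RI_W\oplus\operatorname{Lie}(K)$ be the Lie algebra of its kernel. Since $\omega(te)=t^{i\theta}$, it suffices to prove that $I_W\in\mathfrak h$.

*Step 2: a tangent vector.* Let $\mathcal Y=\{a\in D\setminus\{0\}:ae=a\}$. Its elements can be viewed as injective maps $W\to V$. Their images form a compact $\Gamma$-invariant subset of a Grassmannian, and this subset contains $W$.

If $g\in\Gamma$ stabilises $W$, then $g|_W=ege|_W\in L$. This is a similarity for a $K$-invariant inner product. By hypothesis, the orbit of $W$ is therefore infinite. So there are $b_n\to b$ in $\mathcal Y$ with $\operatorname{im}b_n\ne\operatorname{im}b$.

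After multiplying on the left by an element of $\Gamma$, we may assume $eb\ne0$. Then $eb\in L$, and $eb_n\in L$ for large $n$. Using inverses in $L$, put $a_n=b_n(eb_n)^{-1}$ and $a=b(eb)^{-1}$. These elements of $\mathcal Y$ satisfy
$$a_n\to a,\qquad a_n\ne a,\qquad ea_n=ea=e,\qquad\omega(a_n)=\omega(a)=1 .$$
Put $\delta_n=\|a_n-a\|$. Along a subsequence, $(a_n-a)/\delta_n\to Z$, where $Z\ne0$ and $eZ=0$. From now on we regard $a_n,a,Z$ as maps $W\to V$, and $e$ as a map $V\to W$.

Let $g\in\Gamma$ with $ega\ne0$. For large $n$, the elements
$$(ega)^{-1}ega_n=I_W+\delta_n(ega)^{-1}egZ+o(\delta_n)$$
lie in the kernel of $\omega|_L$. Hence
$$(ega)^{-1}egZ\in\mathfrak h. \tag{12}$$

*Step 3: adjoints.* The condition $\det(ega)\operatorname{adj}(ega)\,egZ\in\mathfrak h$, where $\operatorname{adj}$ is the adjugate, is a system of homogeneous polynomial equations in $g$. It holds on $\Gamma$. So it holds on the Zariski closure $\mathbf G$ of $\Gamma$ in $GL(V)$, and on the closure $\mathbf D$ of $\mathbb R_{>0}\mathbf G$ in $\operatorname{End}(V)$. Thus (12) holds for every $g\in\mathbf D$ with $ega$ invertible.

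Give $V$ Mostow's inner product, so that $\mathbf D\supset D$ is stable under adjoints. Take $g=(a_ne)^*=e^*a_n^*$ in (12). The map $ee^*$ is invertible on $W$, and so is $a_n^*a$ for large $n$. We obtain
$$Y_n:=(a_n^*a)^{-1}a_n^*Z\in\mathfrak h,\qquad Y:=\lim Y_n=(a^*a)^{-1}a^*Z\in\mathfrak h .$$
Put $Z_1=Z-aY$, so that $a^*Z_1=0$. We have $Z_1\ne0$, since otherwise $Y=eaY=eZ=0$ and then $Z=0$. Now
$$\frac{Y_n-Y}{\delta_n}=(a_n^*a)^{-1}\Big(\frac{a_n-a}{\delta_n}\Big)^{*}Z_1\ \longrightarrow\ (a^*a)^{-1}Z^*Z_1=(a^*a)^{-1}Z_1^*Z_1 .$$
The limit is a nonzero element of $\mathfrak h$. It is similar to a positive semidefinite matrix, so its spectrum is real. Write it as $sI_W+R$, with $s$ real and $R\in\operatorname{Lie}(K)$. The matrix $R$ is diagonalisable over $\mathbb C$ with imaginary spectrum, so $R=0$. Hence $I_W\in\mathfrak h$. This proves (b).

**Proof of (c).** Condition (PB) holds by (a). Let $h$ satisfy (1) with $\theta\neq0$, and pass to $V/V_0$ by Lemma 1. Let $W$ be an irreducible subspace of this quotient. Since $\mathbb E|S_nx|^\chi\asymp|x|^\chi$, $W$ is critical.

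By the Jordan–Hölder theorem, $W$ is the unique critical block, and the further quotient by $W$ has no critical block. So $h|_W=0$. Also $\mathbb E\operatorname{dist}(S_nx,W)^\chi\to0$, by the proof of (a). Hölder's inequality now gives
$$|h(x)|\le C\,\mathbb E\big[\operatorname{dist}(S_nx,W)^\varepsilon|S_nx|^{\chi-\varepsilon}\big]\to0.\qquad∎$$

The Corollary follows, because under strong irreducibility $V$ is the only nonzero subspace with finite orbit.

## 8. Directions: proof of Theorem E

**Lemma 7.** *Let $h\in\mathcal H$ be nonnegative and $\chi$-homogeneous. If $h$ is positive at some point of $\Omega$, then $J(h)>0$.*

*Proof.* Let $Qf(x)=\mathbb Ef(Ax+B)$, so that $J(h)=\int(Qh-h)\,d\nu$. Fix $s\in(\chi-\varepsilon,\chi)$ and put $w=\sum_nP^n|\cdot|^s$. By (2),
$$0\le w(x)\le C|x|^s,\qquad w-Pw=|\cdot|^s,\qquad|w(x)-w(y)|\le C|x-y|^\varepsilon(|x|+|y|)^{s-\varepsilon}.$$
Both $|Qh-Ph|$ and $|Qw-Pw|$ are therefore at most $C(1+|x|^{\chi-\varepsilon})$. Hence, for some $R$,
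$$Q(h-w)(x)-(h-w)(x)\ge|x|^s-C(1+|x|^{\chi-\varepsilon})>0\qquad(|x|>R).$$

Let $m=\max_{|x|\le R}(h-w)$ and $f=\max(h-w,m)$. Then $Qf\ge f$ everywhere, with strict inequality on the open set $\{h-w>m\}$. This set meets $\operatorname{supp}\nu$, because $h$ is positive at a point of $\Omega$ and $s<\chi$.

Finally, $|f-h|\le w+|m|$ is $\nu$-integrable. By stationarity, $\int\big(Q(f-h)-(f-h)\big)\,d\nu=0$. Thus $J(h)=\int(Qf-f)\,d\nu>0$. ∎

We now prove Theorem E. Vague convergence gives $\operatorname{supp}\sigma\subset\Omega$. The identity $\lambda P=\lambda$ shows that $\operatorname{supp}\sigma$ is invariant.

Let $\Lambda\subset\Omega$ be a minimal invariant set, and suppose it is not contained in $\operatorname{supp}\sigma$. By minimality the two sets are disjoint. Choose $\varphi\in\mathcal T$, $\varphi\ge0$, that vanishes on the cone over $\operatorname{supp}\sigma$ and equals $1$ on $\{tx:t\ge1,\ x\in\Lambda\}$. Then $\lambda(\varphi)=0$.

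On the other hand, $h_\varphi$ is $\chi$-homogeneous by Proposition 5, so $h_\varphi(x)=\lim_{t\to\infty}t^\chi G\varphi(x/t)\ge0$. For $x\in\Lambda$, (5) gives
$$h_\varphi(x)\ge\liminf_{t\to\infty}t^\chi\,\mathbb P\big(\sup_n|S_nx|>t\big)>0 .$$
By Lemma 7, $\lambda(\varphi)=J(h_\varphi)>0$. This contradiction proves the first assertion.

By homogeneity, the hyperplane $\{\langle v,\cdot\rangle=1\}$ is $\lambda$-null. Theorem A therefore gives
$$\lim_{t\to\infty}t^\chi\,\mathbb P(\langle v,X\rangle>t)=\frac1\chi\int_{\mathbb S}(\langle v,x\rangle^+)^\chi\,d\sigma(x).$$
If this vanishes for some $v\neq0$, the closed convex cone generated by $\operatorname{supp}\sigma$ is nonzero, invariant, and contained in a half-space. This proves the second assertion. ∎
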